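\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\FT{{\cal F}_T}
\def\GT{{\cal G}_T}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Dark energy after GW170817, on shell and off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar-tensor theory can evade the bound from GW170817 on homogeneous cosmologies if its anomalous gravitational wave speed is proportional to the field equations. The known examples have one scalar and were excluded using linearised inhomogeneities. We prove that the mechanism fails in every analytic scalar-tensor theory with second order field equations and a non-degenerate kinetic matrix. The proof covers any number of scalars and any second order scalar-photon coupling, and it is not perturbative: near a cosmological background, any wave speed that occurs off shell also occurs on an exact solution. We then classify the theories in which both pure spin 2 polarisations are luminal. For up to four scalars, and assuming parity invariance, only conformal couplings, k-essence and kinetic braiding remain. Finally, we show that with one scalar and a perfect fluid, a quintic Horndeski interaction is luminal in an open region only if that region is exactly FRW.
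\end{abstract}
\maketitle

\section{Introduction}

The gravitational wave GW170817 and the gamma rays from the same merger travelled to us at speeds that agree to about one part in $10^{15}$ \cite{gw}. This removed most of the Horndeski class \cite{horn} as a candidate for dark energy \cite{cv,ez,sj,baker}. The argument asks the two speeds to agree for independent values of $H$, $\dot\phi$ and $\ddot\phi$, on the grounds that a cancellation between these quantities would be upset by small perturbations \cite{cv,ez}.

On a solution, however, these quantities are not independent. Copeland, Kopp, Padilla, Saffin and Skordis \cite{ckpss} exploited this to construct a quintic Horndeski theory whose anomalous speed is proportional to the scalar equation of motion on every flat FRW background. They then ruled it out by computing the effect of linearised inhomogeneities. Bordin, Copeland and Padilla \cite{bcp} extended the analysis to the single field effective theory of dark energy, including beyond Horndeski and DHOST operators. They also used the vanishing of the pressure perturbation, and again the loopholes closed at linear order.

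Two directions were left open. Ref.~\cite{ckpss} pointed out that theories with several scalars have more field equations to exploit. One cannot search these term by term, since the natural multi-field Lagrangian \cite{ps} is incomplete \cite{kty} and the general theory is already intricate for two fields \cite{otky,horn2}. The second direction is to couple the scalar to the photon \cite{msv}. Babichev et al.\ \cite{bab} derived the speed constraints for such couplings off shell. They raised the on shell problem and expected, without proof, that inhomogeneities would close any new loophole.

In this paper we settle both questions for non-degenerate theories with second order field equations. The reason is simple. A wavefront is sensitive only to those second derivatives of the background that are tangent to it, and the field equations can be solved using the remaining ones and the matter density. We go on to identify the multi-field theories that survive, without assuming any form for the Lagrangian. Lastly, we show for one scalar that tuned initial data cannot save the quintic interaction either. Our main tool is Reall's description of the principal symbol \cite{reall}.

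\section{LIGO/Virgo on shell and off}

Consider a metric and $N$ scalars in four dimensions, with action
\be
S=\int d^4x\sqrt{-g}\,{\cal L}(g_{\mu\nu},\phi^I)+S_m+S_\gamma .
\ee
Here ${\cal L}$ is any local covariant Lagrangian. The term $S_m$ describes a minimally coupled barotropic fluid through three comoving coordinates $\chi^a$, with $\rho+p>0$ and $c_m^2=dp/d\rho\geq0$. Dust is allowed. The term $S_\gamma$ is quadratic in the electromagnetic field and may couple it to the scalars and the curvature. That field vanishes on all the backgrounds we consider. We assume that the field equations are of second order, and analytic near the cosmology of interest.

We write $v^I_\mu=\partial_\mu\phi^I$, $X^{IJ}=v^I\cdot v^J$ and $\Phi^I_{\mu\nu}=\nabla_\mu\nabla_\nu\phi^I$, and use $\odot$ for the symmetrised product, so that $\xi\odot\xi=\xi\xi$. The fields are collectively $u^A$, with equations $\sqrt{-g}E_A=\delta S/\delta u^A=0$. The metric equation $E^{\mu\nu}$ is obtained by varying $g_{\mu\nu}$.

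A high frequency wave with wave vector $\xi_\mu=(-\omega,{\bf k})$ and polarisation $\psi$ obeys $P(\xi)\psi=0$, where
\be
P(\xi)=P^{\mu\nu}\xi_\mu\xi_\nu,\qquad P^{\mu\nu}=\frac{\partial E}{\partial(\partial_\mu\partial_\nu u)}
\ee
is the principal symbol. The fluid and the photon form separate diagonal blocks. The remaining, gravitational, block acts on $\psi=(h_{\mu\nu},\varphi^I)$. Reall (\cite{reall}, Sec.~2) proved that on any configuration, on shell or not, this block is symmetric and has the form
\begin{multline}\label{symbol}
\psi\cdot P(\xi)\psi=\left(Z[h]+2\varphi^IW_I\right)^{\mu\alpha\nu\beta}h_{\mu\nu}\xi_\alpha\xi_\beta\\
+\Pi_{IJ}(\xi)\varphi^I\varphi^J .
\end{multline}
The $W_I$ have the algebraic symmetries of the Riemann tensor, and in four dimensions
\be
Z[h]^{\mu\alpha\nu\beta}=\tfrac14\epsilon^{\mu\alpha\rho\sigma}\epsilon^{\nu\beta\gamma\delta}h_{\rho\gamma}C_{\sigma\delta}
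\ee
for a symmetric tensor $C_{\mu\nu}$, the effective metric. The polarisations $h=\xi\odot\zeta$ are pure gauge.

Now take a flat FRW solution with homogeneous scalars, and set the scale factor to one at the point of interest. Isotropy gives $C_{\mu\nu}={\rm diag}(-\FT,\GT,\GT,\GT)$. The tensor modes contribute $\frac14(\FT k^2-\GT\omega^2)h_{ij}h_{ij}$ to \eqref{symbol}, so $c_T^2=\FT/\GT$ in the usual notation \cite{kyy,ckpss}. Isotropic tensors with the Riemann symmetries form a two dimensional space. For $\GT\neq0$ each of them equals $Z[\Sigma]$ for some isotropic $\Sigma_{\mu\nu}$. Writing $W_I=Z[\Sigma_I]$ and $h'=h+\Sigma_I\varphi^I$, and restoring the fluid, we find
\begin{multline}\label{diag}
\psi\cdot P\psi=Z[h']^{\mu\alpha\nu\beta}h'_{\mu\nu}\xi_\alpha\xi_\beta+(D_{IJ}k^2-K_{IJ}\omega^2)\varphi^I\varphi^J\\
+(\rho+p)\left[c_m^2({\bf k}\cdot\delta\chi)^2-\omega^2\delta\chi^2\right].
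\end{multline}
This defines the kinetic matrix $K_{IJ}$. We call the background \emph{regular} if $\FT,\GT>0$ and $\det K\neq0$. In particular, a stable background on which all $N$ scalars propagate is regular.

\subsubsection{What a wavefront can see}

Since the equations come from an action, the linearisation of $\sqrt{-g}E$ about any configuration is formally self-adjoint \cite{olver}. Writing it as $\sqrt{-g}P^{\mu\nu}\partial_\mu\partial_\nu+Q^\mu\partial_\mu+M$, we have the Helmholtz conditions
\begin{align}
Q^\mu+Q^{\mu T}&=2\partial_\nu(\sqrt{-g}P^{\mu\nu}),\label{H1}\\
M-M^T&=\tfrac12\partial_\mu(Q^\mu-Q^{\mu T}).\label{H2}
\end{align}
The left hand side of \eqref{H1} has no third derivatives of the fields, so they must cancel on the right. For fixed field indices, define
\be
V(a,b;c,d)=a_\mu b_\nu c_\rho d_\sigma\frac{\partial P^{\mu\nu}}{\partial(\partial_\rho\partial_\sigma u^A)} .
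\ee
The cancellation says that $V(\eta,\xi;\xi,\xi)=0$ for all $\xi$ and $\eta$. Hence $V(\xi,\xi;\xi,\xi)=0$, and differentiating this along $\eta$ gives $V(\xi,\xi;\xi,\eta)=0$. Therefore \emph{$P(\xi)$ is exactly invariant under}
\be\label{shift}
\partial_\mu\partial_\nu u^A\to\partial_\mu\partial_\nu u^A+\xi_{(\mu}\eta^A_{\nu)}
\ee
\emph{for arbitrary $\eta^A_\nu$.} This applies to the photon block too. Identities of this type are classical in the study of second order variational equations \cite{love,ad}.

The invariance fixes the form of the effective metric. In a basis with $\xi=dx^0$, the $hh$ part of \eqref{symbol} is
\be\label{cof}
\tfrac14\epsilon^{0ijk}\epsilon^{0lmn}h_{il}h_{jm}C_{kn}.
\ee
It determines the restriction of $C$ to the wavefront $\ker\xi$. A shift of one field's second derivatives by $\xi\odot\eta$ therefore changes $C$ by a tensor vanishing on both $\ker\xi$ and $\ker\eta$, that is, by a multiple of $\xi\odot\eta$. So every $\xi\odot\eta$ is an eigenvector of the linear map $\partial C/\partial(\partial\partial u^A)$. The eigenvalue is continuous and has finitely many possible values, so it is constant, and
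\be
\delta C_{\mu\nu}=B_A\,\delta(\partial_\mu\partial_\nu u^A).
\ee
The $01$ component shows that $B_A$ can depend on second derivatives only through $\partial_0\partial_1u$, and the $23$ component only through $\partial_2\partial_3u$. It thus depends on none. For the metric components $B_A=0$, because the shift $\xi_\mu\xi_\nu\xi_\rho\xi_\sigma$ of $\partial_\mu\partial_\nu g_{\rho\sigma}$ leaves the curvature unchanged. By covariance,
\be\label{C}
C_{\mu\nu}=A_{\mu\nu}(g,\phi,v)+B_I(g,\phi,v)\,\Phi^I_{\mu\nu}
\ee
for every $N$. Integrating \eqref{symbol} with respect to the curvature then gives
\be\label{Ecurv}
E^{\mu\nu}=-\tfrac18\epsilon^{\mu\rho\kappa\lambda}\epsilon^{\nu\sigma\alpha\beta}C_{\rho\sigma}R_{\kappa\lambda\alpha\beta}+\ldots,
\ee
where the omitted terms contain no curvature.

For one or two scalars, \eqref{C} can be read off from the explicit equations \cite{to,reall}. For Horndeski theory in the conventions of \cite{ckpss}, matching to $\FT$ and $\GT$ gives $B=2XG_{5,X}$ and
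\begin{multline}\label{AH}
A_{\mu\nu}=(2G_4-4XG_{4,X}-XG_{5,\phi})g_{\mu\nu}\\
+(4G_{4,X}+2G_{5,\phi})v_\mu v_\nu .
\end{multline}

\subsubsection{Adding inhomogeneities}

By the \emph{data} of a configuration at a point $x$ we mean the fields and their first and second derivatives there. Our main result is the following.

\medskip\noindent{\bf Result 1.} \emph{Fix a point $x$ on a regular background and a compact set of wave vectors with $\omega=1$, ${\bf k}\neq0$. Take any configuration, on shell or not, whose data at $x$ are close enough to those of the background. For each $\xi$ in the set, there is an exact analytic solution near $x$ which has, at $x$,
\begin{itemize}
\item the same $g_{\mu\nu}$ and $\phi^I$, with the same first derivatives;
\item the same gravitational and photon blocks of $P(\xi)$.
\end{itemize}
The data of the solution tend to those of the background, uniformly in $\xi$, as the data of the configuration do.}
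\medskip

To prove it, we solve the field equations at $x$ using only changes that these blocks cannot see. One such change is \eqref{shift}. Another is a change in $\rho$, obtained by rescaling $\partial_\mu\chi^a$.

At the background, an infinitesimal shift \eqref{shift} changes the equations by $\frac12(\partial P/\partial\xi_\mu)\eta_\mu$. Since $P$ is symmetric, a combination $\psi\cdot E$ is unaffected by all such shifts if and only if
\be\label{coker}
\frac{\partial P}{\partial\xi_\mu}\,\psi=0\quad\text{for all }\mu .
\ee
We solve this using \eqref{diag}. The $\omega$ derivative gives $K\varphi=0$ and $(\rho+p)\delta\chi=0$. Hence $\varphi=\delta\chi=0$ and $h'=h$.

What remains of \eqref{coker} says that $Z[h]^{\mu\alpha\nu\beta}\xi_\alpha$ is antisymmetric in $\mu\nu$. It is also antisymmetric in $\nu\beta$, so it vanishes by the cyclic identity. Equivalently,
\be\label{wedge}
hy\wedge Cz+Cy\wedge hz=0\quad\text{for all }y,z\in\ker\xi ,
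\ee
where $(hy)_\mu=h_{\mu\nu}y^\nu$. Wedge this with $Cy$ and vary $z$. Since $C$ is invertible, we find $hy=\lambda_yCy$ for some number $\lambda_y$. Then \eqref{wedge} gives $\lambda_y+\lambda_z=0$ for every independent pair, and applying this to three independent vectors gives $\lambda_y=0$. So $h$ annihilates $\ker\xi$, which means $h\propto\xi\xi$.

Thus the shifts can adjust every field equation except the single component $E^{\mu\nu}\xi_\mu\xi_\nu$. That component responds to the density,
\be
\delta E^{\mu\nu}\xi_\mu\xi_\nu=\tfrac12(\omega^2+c_m^2k^2)\,\delta\rho ,
\ee
with a non-zero coefficient. The map $(\eta^A_\mu,\rho)\mapsto E_A$ is therefore a submersion at the background, where $E_A=0$. By the implicit function theorem, any nearby data can be moved to data satisfying all the field equations at $x$. Compactness makes this uniform in $\xi$. Appendix~\ref{CK} shows that such data belong to an exact solution, which completes the proof.

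The number of scalars played no role. Each new scalar brings one new equation, but it also brings second derivatives that the wave cannot see, and these suffice to solve it.

There is a useful variant with no minimally coupled fluid. In place of $\rho$ we may shift $\partial_t^2g_{ij}$ by a multiple of $\delta_{ij}$, which amounts to changing $\dot H$. By \eqref{Ecurv}, this changes $E^{\mu\nu}\xi_\mu\xi_\nu$ by a non-zero multiple of $\GT k^2$. Result 1 then holds for the configuration with its $\dot H$ suitably adjusted. By \eqref{C}, the adjustment does not affect $C$.

\subsubsection{Constraints from a single polarisation}

Any statement about the waves with a given $\xi$ that holds on all solutions near the background must now hold off shell as well. This includes an inequality such as $|c_T/c_\gamma-1|<10^{-15}$, where $c_\gamma$ is the speed of light.

Let us impose a very weak form of luminality. Suppose that on all nearby solutions, and for each wave vector of light, \emph{at least one} solution of $P(\xi)\psi=0$ has a spin 2 part. By this we mean that $h_{ij}$ has a non-zero trace-free part in the plane orthogonal to ${\bf k}$. Mixing with the scalars is allowed.

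By Result 1, the same holds on homogeneous configurations that do not solve the field equations. There the spin 2 part decouples by rotational symmetry. We conclude that
\be\label{offshell}
\FT/\GT=c_\gamma^2
\ee
\emph{for independent values of $\phi^I$, $\dot\phi^I$, $\ddot\phi^I$, $H$ and $\dot H$ near the background.} This is the off shell condition used in \cite{cv,ez,sj,baker}. It is also the one imposed in \cite{bab}, so going on shell adds nothing to their list of theories with second order equations.

Suppose in particular that light follows a metric $\gamma_{\mu\nu}(g,\phi,v)$. Since $\FT=-A_{00}-B_I\ddot\phi^I$, while $\GT$ and $c_\gamma$ are independent of $\ddot\phi^I$, we obtain
\be\label{BA}
B_I=0,\qquad A_{\mu\nu}\propto\gamma_{\mu\nu}
\ee
for all nearby homogeneous gradients. For Horndeski theory with $\gamma=g$, this is $G_{5,X}=2G_{4,X}+G_{5,\phi}=0$. The model of \cite{ckpss} is excluded with no need to solve for its perturbations.

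Matter may also couple to $\gamma_{\mu\nu}$. We then describe it as an irrotational fluid, count its velocity potential among the $\phi^I$, and use the variant above. Eq.~\eqref{BA} still follows. This covers the beyond Horndeski and DHOST theories that are disformal images of Horndeski theory \cite{dhost}, together with their multi-field analogues.

\section{Which theories are left?}

With several scalars, \eqref{BA} is not the whole story, because homogeneous gradients are all parallel. For example, let $f=d\phi^1\wedge d\phi^2$ and couple $f_{\mu\nu}f_{\rho\sigma}$ to the double dual of the Riemann tensor \cite{kty,horn3}. This has no effect on $c_T$ on any FRW background, or at first order around one, so a linearised analysis would pass it. Result 1 has no such limitation.

We now take light and the fluid to be minimally coupled. We say that the \emph{pure spin 2 waves are luminal} if, for every null $\xi$, the equation $P(\xi)\psi=0$ has two solutions with $\varphi^I=0$ that are independent modulo gauge.

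\medskip\noindent{\bf Result 2.} \emph{Suppose the pure spin 2 waves are luminal on all solutions near a regular background. Then, for any $N$ and for all nearby $(\phi,v)$,
\be\label{genN}
E^{\mu\nu}=-F(\phi)G^{\mu\nu}+\ldots,
\ee
where the omitted terms contain no curvature and are at most linear in $\Phi^I_{\mu\nu}$. If also $N\leq4$ and the theory is parity invariant, then locally, wherever $\det X^{IJ}\neq0$, the field equations are those of
\be\label{final}
{\cal L}=F(\phi)R+G_2(\phi,X)+G_{3I}(\phi,X)\Box\phi^I ,
\ee
with $\partial G_{3I}/\partial X^{JK}$ totally symmetric in $IJK$. Conversely, in \eqref{final} with $F\neq0$ the pure spin 2 waves are luminal on every configuration.}
\medskip

The theory \eqref{final} is the multi-field version \cite{ps} of conformally coupled kinetic gravity braiding \cite{kgb}. What is new is that nothing else survives.

\subsubsection{Constraints from the light cone}

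By Result 1 we may work off shell, and we drop the fluid. The form \eqref{cof} is non-degenerate modulo gauge whenever the $3\times3$ block $C_{kn}$ is invertible, that is, whenever $(C^{-1})^{\mu\nu}\xi_\mu\xi_\nu\neq0$. Luminality therefore requires $C$ and $g$ to have the same null cone. With \eqref{C}, this gives $B_I=0$ and $C=2F(g,\phi,v)\,g$.

The two polarisations are then the transverse trace-free ones of General Relativity. The scalar rows of $P\psi=0$ require $W_I^{\mu\alpha\nu\beta}h_{\mu\nu}\xi_\alpha\xi_\beta=0$ for both. So the Newman-Penrose component $\Psi_0$ of $W_I$ vanishes in every null direction, and $W_I$ has no Weyl part. Introduce the symmetric bracket
\be
[a,b,c]=\delta^{\mu\nu\rho}_{\alpha\beta\gamma}\,a^\alpha_\mu b^\beta_\nu c^\gamma_\rho ,
\ee
with $\delta$ the generalised Kronecker symbol. The absence of a Weyl part means that a change in $\Phi^I$ produces $\delta E^{\mu\nu}h_{\mu\nu}=[S_I,\delta\Phi^I,h]$ for symmetric tensors $S_I$.

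For non-null $\xi$, the symbol $[S_I,\xi\xi,h]$ determines $S_I$ on $\ker\xi$. The argument that gave \eqref{C} therefore gives $S_I=s_I+q_{IJ}\Phi^J$, and $q_{IJ}$ is symmetric by equality of mixed partial derivatives. Hence
\begin{multline}\label{Eform}
E^{\mu\nu}h_{\mu\nu}=(U^{\mu\nu}-FG^{\mu\nu})h_{\mu\nu}+[s_I,\Phi^I,h]\\
+\tfrac12q_{IJ}[\Phi^I,\Phi^J,h],
\end{multline}
where $F$, $U$, $s_I$ and $q_{IJ}$ depend only on $(g,\phi,v)$.

\subsubsection{Constraints from the action principle}

Apply \eqref{H1} to the metric block, in normal coordinates. The second order symbol is $-\frac12F[\xi\xi,h,h]$. First derivatives of $h$ enter only through the connection in $\Phi^I$, with symbol
\be\label{dPhi}
\delta\Phi^I=\tfrac12(\xi\cdot v^I)h-\xi\odot hv^I .
\ee
So \eqref{H1} reads
\be
2[S_I,\delta\Phi^I,h]+[\xi\odot\nabla F,h,h]=0 .
\ee
This is a polynomial identity, so we may evaluate it in any complex orthonormal frame $e_1,\ldots,e_4$. With $h=e_1e_1+e_2e_2$ and $\xi=e_3$ it becomes
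\be
v^I_1S_{I13}+v^I_2S_{I23}+v^I_3(S_{I33}+S_{I44})+\nabla_3F=0 .
\ee
The left hand side is the component $Y_{344}$ of
\be\label{Y}
Y_{\lambda\mu\nu}=2v^I_{[\lambda}S_{I\mu]\nu}+2(S_Iv^I+\nabla F)_{[\lambda}g_{\mu]\nu},
\ee
where antisymmetrisation has unit weight and acts on spacetime indices only. As the frame is arbitrary, $Y(y,z,z)=0$ for all $y,z$, so $Y$ is totally antisymmetric. But the totally antisymmetric part of \eqref{Y} is zero, and so $Y=0$.

The terms in $Y$ linear in $\Phi$ must vanish separately. Set $\Phi^J=\xi\xi$ for one value of $J$, and write $w=q_{IJ}v^I$ and $r^\mu=\partial F/\partial v^J_\mu$. Then
\be
w_{[\lambda}\xi_{\mu]}\xi_\nu+\xi\cdot(w+r)\,\xi_{[\lambda}g_{\mu]\nu}=0 .
\ee
Contracting $\nu$ with a vector orthogonal to $\xi$, but not parallel to it, gives $\xi\cdot(w+r)=0$. Then $w\wedge\xi=0$ for all $\xi$, so $w=r=0$. We have shown that
\be
F=F(\phi),\qquad q_{IJ}v^J=0 .
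\ee
Subtract $F(\phi)R$ from the Lagrangian. This term is itself of the form \eqref{Eform}, with $s_I=-\frac12F_{,I}g$ and $q_{IJ}=0$. From now on we may therefore set $F=0$.

It remains to remove $q_{IJ}$. Since $q_{IJ}v^J=0$, the connection drops out of the last term in \eqref{Eform}. The metric block of $Q^\mu$ then depends only on $(g,\phi,v)$, and the right hand side of \eqref{H2} has no terms quadratic in $\partial\partial\phi$. Consequently $\sqrt{-g}\,q_{IJ}[\Phi^I,\Phi^J,dg]$ is a closed one-form on the space of metrics, at fixed $\phi$, $v_\mu$ and $\Phi_{\mu\nu}$.

Take $\Phi^I=c^I\Phi$ and put $q=q_{IJ}c^Ic^J$. The one-form $(-g)[\Phi,\Phi,dg]$ is exact, being proportional to the differential of two permutation symbols contracted with $\Phi\Phi gg$. Hence
\be
d\big(q/\sqrt{-g}\big)\wedge[\Phi,\Phi,dg]=0 .
\ee
The one-forms $[\Phi,\Phi,dg]$ are not all parallel as $\Phi$ varies, so $q/\sqrt{-g}$ is independent of the metric.

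Now multiply all the spatial gradients $v^I_i$ by $\lambda$. Since $q$ is a scalar, this has the same effect as $g_{ij}\to\lambda^{-2}g_{ij}$, and so $q\propto\lambda^{-3}$. But $\lambda\to0$ is a homogeneous configuration near the background, where $q$ is finite. Thus $q_{IJ}=0$, which proves \eqref{genN}. The integration to \eqref{final} and the converse are given in Appendix~\ref{action}.

\subsubsection{Tuning the initial data}

So far we have required luminality on all nearby solutions. One might hope that it holds only on a special solution, such as an attractor, which nevertheless contains structure. For one scalar this hope also fails. In that case the null cone of $C$ is always part of the characteristic cone \cite{reall}, so we ask when it coincides with the light cone.

\medskip\noindent{\bf Result 3.} \emph{Let $N=1$, and let light and a perfect fluid be minimally coupled to a Lorentzian metric $\gamma=\Omega g+\Gamma vv$, where $\Omega$ and $\Gamma$ depend on $\phi$ and $X$. Suppose that on an open region of a solution $X<0$, $B\neq0$ and $C=\lambda\gamma$ with $\lambda\neq0$. Then that region is locally FRW.}
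\medskip

No assumption on the kinetic matrix or on the size of the inhomogeneities is needed here. Writing $A=A_1g+A_2vv$, the condition $C=\lambda\gamma$ is
\be\label{hess}
B\,\Phi_{\mu\nu}=(\lambda\Omega-A_1)g_{\mu\nu}+(\lambda\Gamma-A_2)v_\mu v_\nu .
\ee
For the Gauss-Bonnet coupling this condition appears in \cite{no}, and the link between such equations and warped products goes back to Brinkmann \cite{brink}. Contracting with $v^\nu$ gives
\be
\tfrac12B\,\nabla_\mu X=\left[\lambda(\Omega+\Gamma X)-A_1-A_2X\right]v_\mu .
\ee
Hence $X$ is locally a function of $\phi$. So is $\lambda$, because $\Omega+\Gamma X\neq0$ for non-degenerate $\gamma$.

It follows that $t=\int d\phi/\sqrt{-X}$ is proper time along the normals to the surfaces of constant $\phi$. By \eqref{hess}, the extrinsic curvature of these surfaces is a function of $t$ times the induced metric. Therefore
\be\label{warp}
ds^2=-dt^2+a(t)^2\hat g_{ij}({\bf x})dx^idx^j .
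\ee

On \eqref{warp}, the tensors $v$, $\Phi$ and $C$ are isotropic, as is the Riemann tensor apart from the intrinsic curvature of $\hat g$. By \eqref{Ecurv}, the gravitational part of $E^{0i}$ vanishes. The trace-free gravitational part of $E^{ij}$ is a non-zero multiple of $C_{00}$ times the trace-free Ricci tensor of $\hat g$.

The fluid contributes to these components a non-zero multiple of its stress tensor, since the dependence of $\gamma$ on $X$ only adds a term along $v^\mu v^\nu$. If $U^\mu$ is its velocity, the $0i$ equation gives $(\rho+p)U^i=0$, so its stress is isotropic. Then $\hat g$ is an Einstein metric, and in three dimensions it has constant curvature. This proves Result 3.

In the model of \cite{ckpss}, for instance, \eqref{C} and \eqref{AH} give $C_{ij}=2\kappa_G\delta_{ij}-6\mu\Theta_{ij}$ exactly. Here $\kappa_G$ and $\mu$ are its constants, and $\Theta_{ij}$ is the extrinsic curvature of the constant $\phi$ surfaces in an orthonormal frame. Any shear makes the effective light cone anisotropic, whatever the scalar equation says.

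\section{Discussion}

We have shown that the field equations cannot be used to evade the gravitational wave speed test in any non-degenerate scalar-tensor theory with second order equations. Refs.~\cite{ckpss,bcp} reached this conclusion for one scalar and linearised inhomogeneities. Result 1 establishes it for any number of scalars, with scalar-photon couplings, on exact solutions, and even if only one polarisation is required to arrive with the light. Result 2 identifies the surviving theories, and Result 3 shows that for one scalar the quintic loophole exists only in an exactly homogeneous universe.

These results have limits. They concern the local speed of high frequency waves in the classical theory, so they do not address a low cutoff \cite{drm} or accidental cancellations in the time delay along one line of sight. Results 1 and 2 exclude degenerate kinetic matrices. They also leave out higher order theories that cannot be mapped to second order ones, some of which are treated perturbatively in \cite{bcp}. Result 2 classifies pure spin 2 waves, and gives the action only for $N\leq4$. Waves that mix with the scalars obey Result 1 and \eqref{offshell}, but we have not classified the theories in which they are luminal. Finally, Result 3 is for one scalar, and we have not excluded special luminal families of solutions when there are several.

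The practical lesson is that the speed constraint may be imposed off shell. Within this class of theories, doing so loses no model that is luminal on all solutions near the cosmological one.

\appendix

\section{From a point to a solution}\label{CK}

Suppose that data close to those of a regular background satisfy all the field equations at $x=0$. We construct an analytic solution with these data. Choose polynomial fields that realise them, and keep $g_{0\mu}$ equal to its polynomial throughout.

For $\xi=dt$ the polarisations $h_{0\mu}$ are pure gauge. By symmetry of $P$, the constraints $E^{0\mu}$ therefore contain no second time derivatives. On $t=0$, take all initial values from the polynomials except for $g_{11}$, $\dot g_{11}$, $\dot g_{13}$ and $\dot g_{23}$. By \eqref{Ecurv}, the dependence of $E^{0\mu}$ on the curvature at the background is that of $-\frac12\GT G^{0\mu}$. Keeping the highest $x^3$ derivatives of the four unknowns, we have
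\begin{align}
2\delta G_{00}&=-\partial_3^2\delta g_{11}, & 2\delta G_{03}&=-\partial_3\delta\dot g_{11},\nonumber\\
2\delta G_{01}&=\partial_3\delta\dot g_{13}, & 2\delta G_{02}&=\partial_3\delta\dot g_{23}.
\end{align}
Near the background the constraints can thus be solved for these four derivatives. The resulting system is in Cauchy-Kovalevskaya form with respect to $x^3$. It has an analytic solution whose initial values on $x^3=0$ are those of the polynomials.

Next consider $E^{ij}=0$ and the scalar and fluid equations. By \eqref{diag} with $\xi=dt$, their Jacobian with respect to $(\ddot g_{ij},\ddot\phi^I,\ddot\chi^a)$ is equivalent to a block diagonal matrix. Its blocks are multiples of the forms $\GT(h_{ij}h_{ij}-h_{ii}h_{jj})$, $K_{IJ}$ and $(\rho+p)\delta_{ab}$, all of which are invertible. A second application of the Cauchy-Kovalevskaya theorem solves these equations in $t$.

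The Bianchi identity now gives $\nabla_\mu E^{\mu\nu}=0$. This is a linear homogeneous system for $E^{0\mu}$, solved for $\partial_tE^{0\mu}$, with vanishing initial values. By analyticity, $E^{0\mu}=0$. In both steps, uniqueness in the implicit function theorem ensures that the derivatives we solved for take their prescribed values at $x=0$.

\section{Recovering the action}\label{action}

We have \eqref{Eform} with $F=q_{IJ}=0$. Let $N\leq4$ and $\det X\neq0$. The $v^I$ are then independent, and any scalar built from $(g,\phi,v)$ is locally a function of $\phi^I$ and $X^{IJ}$.

Write $s_I=\sigma_I-\frac12g\tr\sigma_I$. The condition $Y=0$ becomes
\be
v^I_{[\lambda}\sigma_{I\mu]\nu}+\tau_{[\lambda}g_{\mu]\nu}=0,\qquad \tau=\sigma_Iv^I-v^I\tr\sigma_I .
\ee
Its trace on $\mu\nu$ gives $\tau=0$, so $v^I_\lambda\sigma_{I\mu\nu}$ is totally symmetric. Its first index lies in the span of the $v^I$, and hence all three do. Thus $\sigma_I=\sigma_{IJK}v^Jv^K$ with $\sigma_{IJK}$ totally symmetric. Expanding the bracket,
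\begin{multline}\label{cubic}
[s_I,\Phi^I,h]=-\tr(\sigma_Ih)\tr\Phi^I+2\tr(h\sigma_I\Phi^I)\\
-\tr h\,\tr(\sigma_I\Phi^I).
\end{multline}

On the space of metrics, at fixed $\phi$ and $v_\mu$, define the one-forms
\be
\theta_I=\sigma_{IJK}dX^{JK},\qquad y^I=d(\sqrt{-g}g^{\mu\nu})\,\xi_\mu v^I_\nu .
\ee
The variation \eqref{dPhi} obeys $\sqrt{-g}\tr\delta\Phi^I=y^I(h)$. By total symmetry it also obeys $(\sigma_I\delta\Phi^I)_{\mu\nu}=\frac12\theta_I(h)v^I_\mu\xi_\nu$. Inserting these in \eqref{cubic} gives $\xi_\mu Q^\mu=\theta_I\wedge y^I$.

The terms of \eqref{H2} linear in $\partial g$ say that this two-form is closed, so $d\theta_I\wedge y^I=0$. Consider two variations $a^\mu a^\nu$ and $b^\mu b^\nu$ of $\sqrt{-g}g^{\mu\nu}$, and choose $\xi\neq0$ with $\xi\cdot a=\xi\cdot b=0$. The $y^I$ are independent and annihilate both variations, so each $d\theta_I$ vanishes on this pair. Such variations span the tangent space, and hence $d\theta_I=0$. Locally, therefore, $\sigma_{IJK}=\partial G_{3I}/\partial X^{JK}$.

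The metric variation of $\sqrt{-g}\,G_{3I}\Box\phi^I$ is, after integration by parts,
\be
\sqrt{-g}\,\theta_I\tr\Phi^I-d(\sqrt{-g}g^{\mu\nu})\,v^I_\mu\partial_\nu G_{3I}.
\ee
By total symmetry, its second derivative terms are exactly $\sqrt{-g}$ times \eqref{cubic}. Subtracting this Lagrangian leaves $E^{\mu\nu}=U^{\mu\nu}(g,\phi,v)$, and \eqref{H2} says that $\sqrt{-g}\,U^{\mu\nu}dg_{\mu\nu}$ is closed.

For $N\leq3$, covariance and parity give $U=\frac12p_0\,g-p_{IJ}v^Iv^J$. The one-form is then $p_0\,d\sqrt{-g}+\sqrt{-g}\,p_{IJ}dX^{IJ}$. As $\sqrt{-g}$ and $X^{IJ}$ are independent, closure gives $p_{IJ}=\partial p_0/\partial X^{IJ}$, and we set $G_2=p_0$. For $N=4$, the $X^{IJ}$ are coordinates on the space of metrics and $\sqrt{-g}=|\det v|/\sqrt{|\det X|}$. The Poincar\'e lemma then gives the one-form as $d(\sqrt{-g}\,G_2)$ with $G_2=G_2(\phi,X)$.

After subtracting $G_2$ we have $E^{\mu\nu}\equiv0$. The Bianchi identity $2\nabla_\mu E^{\mu\nu}=E_Iv^{I\nu}$ gives $E_I\equiv0$, which proves \eqref{final}.

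Conversely, \eqref{final} has second order equations \cite{ps,kty}. The variations above show that it has $C=2Fg$, and that its $W_I$ have no Weyl part. Both transverse trace-free polarisations therefore solve $P(\xi)\psi=0$ with $\varphi^I=0$ for every null $\xi$.

\begin{thebibliography}{99}
\bibitem{gw} B.~P.~Abbott et al., Phys. Rev. Lett. {\bf 119}, 161101 (2017); Astrophys. J. Lett. {\bf 848}, L13 (2017).
\bibitem{horn} G.~W.~Horndeski, Int. J. Theor. Phys. {\bf 10}, 363 (1974).
\bibitem{cv} P.~Creminelli and F.~Vernizzi, Phys. Rev. Lett. {\bf 119}, 251302 (2017).
\bibitem{ez} J.~M.~Ezquiaga and M.~Zumalac\'arregui, Phys. Rev. Lett. {\bf 119}, 251304 (2017).
\bibitem{sj} J.~Sakstein and B.~Jain, Phys. Rev. Lett. {\bf 119}, 251303 (2017).
\bibitem{baker} T.~Baker et al., Phys. Rev. Lett. {\bf 119}, 251301 (2017).
\bibitem{ckpss} E.~J.~Copeland, M.~Kopp, A.~Padilla, P.~M.~Saffin and C.~Skordis, Phys. Rev. Lett. {\bf 122}, 061301 (2019), arXiv:1810.08239.
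\bibitem{bcp} L.~Bordin, E.~J.~Copeland and A.~Padilla, JCAP {\bf 11}, 063 (2020), arXiv:2006.06652.
\bibitem{ps} A.~Padilla and V.~Sivanesan, JHEP {\bf 04}, 032 (2013).
\bibitem{kty} T.~Kobayashi, N.~Tanahashi and M.~Yamaguchi, Phys. Rev. D {\bf 88}, 083504 (2013).
\bibitem{otky} S.~Ohashi, N.~Tanahashi, T.~Kobayashi and M.~Yamaguchi, arXiv:1505.06029.
\bibitem{horn2} G.~W.~Horndeski, arXiv:2405.08303.
\bibitem{msv} S.~Mironov, A.~Shtennikova and M.~Valencia-Villegas, arXiv:2405.02281.
\bibitem{bab} E.~Babichev, C.~Charmousis, B.~Muntz, A.~Padilla and I.~D.~Saltas, arXiv:2407.20339.
\bibitem{reall} H.~S.~Reall, Phys. Rev. D {\bf 103}, 084027 (2021), arXiv:2101.11623.
\bibitem{kyy} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, Prog. Theor. Phys. {\bf 126}, 511 (2011).
\bibitem{olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, 1993), Sec.~5.4.
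\bibitem{love} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{ad} I.~M.~Anderson and T.~Duchamp, Amer. J. Math. {\bf 102}, 781 (1980).
\bibitem{to} N.~Tanahashi and S.~Ohashi, arXiv:1704.02757.
\bibitem{dhost} J.~Ben Achour, M.~Crisostomi, K.~Koyama, D.~Langlois, K.~Noui and G.~Tasinato, JHEP {\bf 12}, 100 (2016).
\bibitem{horn3} G.~W.~Horndeski, J. Math. Phys. {\bf 17}, 1980 (1976).
\bibitem{kgb} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, JCAP {\bf 10}, 026 (2010).
\bibitem{no} S.~Nojiri and S.~D.~Odintsov, Nucl. Phys. B {\bf 998}, 116423 (2024).
\bibitem{brink} H.~W.~Brinkmann, Math. Ann. {\bf 94}, 119 (1925).
\bibitem{drm} C.~de~Rham and S.~Melville, Phys. Rev. Lett. {\bf 121}, 221101 (2018).
\end{thebibliography}

\end{document}
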